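\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Cn}{C^{(n)}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\begin{document}

\title{Henkin models and $\Pi_n$-strong cardinals:\\ a proof from a single diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a simpler proof of the theorem of Boney and Osinski that a
cardinal $\kappa$ is $\Pi_n$-strong if and only if the sort logic
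$\bL^{s,n}_{\kappa,\omega}$ has a chain compactness property for Henkin models.
The large cardinal is obtained from one satisfiable theory, the diagram of the
first $\Sigma_n$-correct rank above $\kappa$. In particular, chain compactness
can be replaced by an upward L\"owenheim-Skolem property. We also recover the
characterizations by sort logic of the smallest $\Pi_n$-strong cardinal and of
weak Vop\v{e}nka's Principle.
\end{abstract}

\tableofcontents

\section{Introduction}

Many large cardinals can be recognized from the model theory of logics stronger
than first-order logic. The classical example is Magidor's description of
extendible cardinals by compactness of second-order logic (cf.\ \cite{Mag71}).
Boney \cite[Theorem 4.7]{Bon20} found a similar description of strong cardinals,
in which one starts with a chain of satisfiable theories and asks only for a
\emph{Henkin model} of its union. Boney, Dimopoulos, Gitman, and Magidor
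\cite{BDGM24} carried this over to abstract logics and Woodin cardinals. Boney
and Osinski \cite[Theorem 3.4]{BO25} then proved that chain compactness for
Henkin models of \emph{sort logic} characterizes the \emph{$\Pi_n$-strong}
cardinals, which by work of Bagaria and Wilson \cite{BW23} stratify weak
Vop\v{e}nka's Principle. The result is also part of Osinski's thesis
\cite{Osi24}, and it is the theorem we reprove here.

The substantial direction derives $\Pi_n$-strength from compactness. The proof
in \cite{BO25} uses a chain of theories extending the diagram of $V_{\kappa+1}$.
A new constant makes the resulting embedding move $\kappa$, and two axioms with
relativized sort logic formulas tie a predicate to the class $\Cn$ of
$\Sigma_n$-correct ordinals. The embedding is then passed through two extender
ultrapowers and a factor map, at a limit point of $\Cn$. The argument also calls
on \cite[Proposition 5.9]{BW23} and on the removability of the clause
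``$j(\kappa)>\lambda$'' from the definition of strength, which is usually proved
from Kunen's inconsistency theorem.

We will instead take the diagram of $V_\theta$, where \emph{$\theta$ is the
least element of $\Cn$ above $\kappa$}. Inside $V_\theta$, the class $\Cn$ is a
set $C\subseteq\kappa+1$. A large Henkin model of the diagram gives an embedding
$e$ of $V_\theta$ whose target recognizes a prescribed $\mu\in\Cn$ as
$\Sigma_n$-correct, so that
\[
\mu\in e(C)\subseteq e(\kappa)+1 .
\]
This one line shows that $\kappa$ is moved, that it is moved far enough, and
that $\Cn$ is respected. What remains is to pass from $e$ to an embedding of
$V$, which takes one ordinary ultrapower, constructed in full below. The proof
needs no chain, no new constant, no relativized formulas, and neither of the two
outside results just mentioned. As the theory we use is satisfiable, we also
learn that an upward L\"owenheim-Skolem property for Henkin models already
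characterizes $\Pi_n$-strength (cf.\ Theorem \ref{thm:main}).

The simplification lies in the choice of theory; the other ingredients are
known. Obtaining embeddings from diagrams goes back to \cite{Mag71}. The easy
direction follows \cite{Bon20,BO25}, and testing $\Pi_n$-strength on the single
class $\Cn$ is an idea of \cite{BW23}. The ultrapower is the standard extender
construction (cf.\ \cite[Section 26]{Kan03}). The closest precedents for our
choice of $\theta$ are the use of $\kappa$ as the top ordinal of $V_{\kappa+1}$
in \cite{BO25}, and the proof of Gitman and Osinski \cite[Theorem 6.1]{GO24},
where an ordinal is forced to move because the size of the model is bounded in
terms of it.

\section{Preliminaries}

We work in $\ZFC$ and fix a natural number $n\geq1$. We write $\prec_n$ for
$\Sigma_n$-elementary substructure and let
$\Cn=\{\alpha\colon V_\alpha\prec_n V\}$.

\subsection{Abstract model theory}

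Our conventions are those of \cite{BO25}. By $\bL^{s,n}$ we denote the $n$-th
level of V\"a\"an\"anen's sort logic (cf.\ \cite{Vaa14}), and by
$\bL^{s,n}_{\kappa,\omega}$ its extension by conjunctions and disjunctions of
length ${<}\kappa$, with variables coded in $V_\kappa$. Renaming the non-logical
symbols of a theory bijectively produces a \emph{copy} of it. The universe of a
structure $\cA$ is written $A$.

There is a sentence $\Phi^{(n)}\in\bL^{s,n}$ whose models are, up to
isomorphism, the $(V_\alpha,\in)$ with $\alpha\in\Cn$ (cf.\
\cite[Corollary 1.2.17]{Osi24}). As in \cite{BO25}, $\ZFC^*_n$ is a fixed,
sufficiently large finite fragment of $\ZFC$ which proves this. We use two
features of a transitive $M\models\ZFC^*_n$: it evaluates its
$\bL_{\kappa,\omega}$-sentences correctly, and any structure it believes to
satisfy $\Phi^{(n)}$ is isomorphic to some $V_\beta^M\prec_n M$.

The next definition collects the requirements on Henkin models made in
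\cite[Definition 3.3 and Theorem 3.4]{BO25}.

\begin{definition}
Let $T$ be a theory in a logic $\cL$ and let $\lambda\in\Cn$. An
\emph{$\cL$-Henkin model} of $T$ is a pair $(M,\cA)$, where $M$ is a transitive
model of a large finite fragment of $\ZFC$ containing the structure $\cA$ and
the parameters defining $\cL$, such that for some copy $T^*\subseteq M$ of $T$
we have $M\models$ ``$\cA\models_\cL\varphi$'' for each $\varphi\in T^*$. The
language of $\cA$ may be larger than that of $T^*$. We call $(M,\cA)$ an
\emph{$(n,\lambda)$-Henkin model} if moreover
\begin{enumerate}
\item[(a)] $M\models\ZFC^*_n$,
\item[(b)] $|A|\geq\lambda$, and
\item[(c)] $V_\lambda\subseteq M$, and $M$ agrees with $V$ on all $\Sigma_n$
statements with parameters in $V_\lambda$.
\end{enumerate}
\end{definition}

\subsection{Large cardinals}

Following \cite{BW23}, $\kappa$ is \emph{$\nu$-$\Pi_n$-strong} if for each class
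$K$ with a parameter-free $\Pi_n$ definition there is an elementary $j\colon V\to
N$, with $N$ transitive, such that $\crit(j)=\kappa$, $j(\kappa)>\nu$,
$V_\nu\subseteq N$, and $K\cap V_\nu\subseteq K^N$. If this holds for all $\nu$,
then $\kappa$ is \emph{$\Pi_n$-strong}. We need the following basic properties
of $\Cn$.

\begin{fact}[cf.\ {\cite[Section 1]{Bag12}}]
The class $\Cn$ is closed unbounded and $\Pi_n$-definable without parameters.
Each $\theta\in\Cn$ is an uncountable cardinal with $V_\theta=H_\theta$.
\end{fact}

Inside a model, ``$\alpha\in\Cn$'' always refers to this $\Pi_n$ definition.

\section{Henkin models and $\Pi_n$-strong cardinals}\label{sec:main}

For $n\geq2$, the equivalence of (1) and (2) below is the theorem of Boney and
Osinski. Clause (3) is the upward L\"owenheim-Skolem property announced in the
introduction.

\begin{theorem}\label{thm:main}
For an infinite cardinal $\kappa$, the following are equivalent:
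\begin{enumerate}
\item[(1)] $\kappa$ is $\Pi_n$-strong.
\item[(2)] If $T\subseteq\bL^{s,n}_{\kappa,\omega}$ is an increasing union
$\bigcup_{\alpha<\kappa}T_\alpha$ and each $T_\alpha$ has a model of size
$\geq\kappa$, then $T$ has an $(n,\lambda)$-Henkin model for every
$\lambda\in\Cn$.
\item[(3)] If $T\subseteq\bL^{s,n}_{\kappa,\omega}$ has a model of size
$\geq\kappa$, then $T$ has an $(n,\lambda)$-Henkin model for every
$\lambda\in\Cn$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Let $\lambda\in\Cn$, and choose models
$\cA_\alpha\models T_\alpha$ of size $\geq\kappa$ in the language of $T$.
Applying (1) to the class $\Cn$ and the ordinal $\lambda+1$ gives $j\colon V\to N$
with $\crit(j)=\kappa$, $j(\kappa)>\lambda$, $V_\lambda\subseteq N$, and
$N\models\lambda\in\Cn$. Thus $V_\lambda\prec_n N$.

Let $\cA$ and $T'$ be the $\kappa$-th terms of
$j(\langle\cA_\alpha\colon\alpha<\kappa\rangle)$ and
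$j(\langle T_\alpha\colon\alpha<\kappa\rangle)$. In $N$, the structure $\cA$ is
a model of $T'$ of size $\geq j(\kappa)$, so $|A|\geq\lambda$ holds in $V$.
Since $j(T_\alpha)\subseteq T'$ for all $\alpha<\kappa$, we have
$j[T]\subseteq T'$. The conjunctions and disjunctions in a sentence
$\varphi\in T$ are shorter than $\crit(j)$, so $j(\varphi)$ is $\varphi$ with
each symbol $r$ renamed to $j(r)$. Hence $j[T]$ is a copy of $T$.

By reflection in $N$, take a rank initial segment $M\prec_n N$ which contains
$\kappa$, $\lambda$, $\cA$, and $T'$, satisfies $\ZFC^*_n$, and agrees with $N$
on the satisfaction relation of the logic. Then $V_\lambda\subseteq M$, and on
$\Sigma_n$ statements about elements of $V_\lambda$ the models $V$, $V_\lambda$,
$N$, and $M$ all agree. So $(M,\cA)$ is an $(n,\lambda)$-Henkin model of $T$.

\medskip
(2) $\Rightarrow$ (3). Use the constant chain.\footnote{Nothing changes if
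chains are required to increase strictly. For the one theory needed below, let
$T_\alpha$ keep only those axioms of the last group whose index is below
$\alpha$.}

\medskip
(3) $\Rightarrow$ (1). Let $\theta$ be the least element of $\Cn$ above
$\kappa$, and put $C=\Cn\cap\theta\subseteq\kappa+1$. With a constant $c_x$ for
each $x\in V_\theta$, let $T$ consist of the first-order elementary diagram of
$(V_\theta,\in)$, the sentence $\Phi^{(n)}$, and the axioms
\[
\forall x\Bigl(x\in c_\alpha\leftrightarrow\bigvee_{\gamma<\alpha}x=c_\gamma\Bigr)
\qquad(\alpha<\kappa).
\]
Then $V_\theta$ is a model of $T$. Let $\mu<\lambda$ be any two elements of $\Cn$
above $\kappa$, and let $(M,\cA)$ be an $(n,\lambda)$-Henkin model of $T$.

By $\Phi^{(n)}$ and (a), we may identify $\cA$ with a transitive set
$W=V_\beta^M\prec_n M$. The constants define an elementary embedding
$e\colon V_\theta\to W$, and by induction the displayed axioms give
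$e(\alpha)=\alpha$ for $\alpha<\kappa$. All elements of $V_\lambda=H_\lambda$
have size ${<}\lambda$, so (b) gives $\beta\geq\lambda$. By (c), it follows that
$V_\lambda\subseteq W$.

The $\Pi_n$ statement ``$\mu\in\Cn$'' holds in $M$ by (c), and therefore in $W$.
As $V_\theta\prec_n V$, the formula ``$x\in\Cn$'' defines the set $C$ in
$V_\theta$, and so it defines $e(C)$ in $W$. Hence
\[
\mu\in e(C)\subseteq e(\kappa)+1 .
\]
In particular, $e(\kappa)\geq\mu>\kappa$ and
$V_\mu\subseteq V^W_{e(\kappa)}=e(V_\kappa)$.

Lemma \ref{lem:ult} below, with $D=V_{\kappa+\omega}$, gives an elementary
$j\colon V\to N$ that agrees with $e$ on the ordinals $\leq\kappa$ and on the
sets $V_\kappa$ and $C$. So $\crit(j)=\kappa$, $j(\kappa)\geq\mu$, and
$V_\mu\subseteq N$. Moreover, $\mu\in j(C)\subseteq(\Cn)^N$. Thus $V_\mu$ is
$\Sigma_n$-elementary in both $V$ and $N$, and $K\cap V_\mu=K^N\cap V_\mu$ for
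every $\Pi_n$ class $K$. This shows that $\kappa$ is $\nu$-$\Pi_n$-strong for
all $\nu<\mu$, and $\mu$ can be taken arbitrarily large.
\end{proof}

The lemma is the usual ultrapower by an extender. It involves neither sort logic
nor $\Sigma_n$-correctness.

\begin{lemma}\label{lem:ult}
Let $\theta$ be an uncountable cardinal with $V_\theta=H_\theta$, and let
$e\colon V_\theta\to W$ be elementary, with $W$ a transitive set. Let
$D\in V_\theta$ be nonempty, transitive, and closed under ordered pairs. Then
there are a transitive class $N$ and an elementary $j\colon V\to N$, both
definable from $e$ and $D$, with $j(X)=e(X)$ for all $X\subseteq D$.
\end{lemma}

\begin{proof}
Let $U$ be the class of pairs $(f,a)$ with $f\colon D\to V$ and $a\in e(D)$. For
a formula $\varphi$, put
\[
\|\varphi(f_1,\dots,f_k)\|=
\{(x_1,\dots,x_k)\in D^k\colon\varphi(f_1(x_1),\dots,f_k(x_k))\}\in V_\theta .
\]
Interpret $R\in\{=,\in\}$ on $U$ by letting $(f,a)\mathrel{R^*}(g,b)$ iff
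$(a,b)\in e(\|f\mathrel{R}g\|)$. Then \L o\'s's theorem holds:
\[
U\models\varphi((f_1,a_1),\dots,(f_k,a_k))\quad\text{iff}\quad
\vec a\in e(\|\varphi(\vec f\,)\|).
\]
Indeed, $e$ commutes with Boolean operations, with projections, and with adding,
permuting, or identifying coordinates. This handles atomic formulas,
connectives, and the left-to-right direction for $\varphi=\exists y\,\psi$. For
the other direction, use $D^k\subseteq D$ to choose $g\colon D\to V$ such that
$g(\vec x)$ witnesses $\varphi(f_1(x_1),\dots,f_k(x_k))$ whenever this is true.
Then $(\vec x,\vec x)\in\|\psi(g,\vec f\,)\|$ for all
$\vec x\in\|\varphi(\vec f\,)\|$, so applying $e$ shows that $(g,\vec a)$ is a
witness in $U$. In particular, $=^*$ is a congruence and $U/{=^*}$ is
extensional.

If $(f,a)\in^*(g,b)$, then changing all values of $f$ outside $\bigcup\ran(g)$
to $\emptyset$ does not change the $=^*$-class of $(f,a)$. So the quotient is
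set-like. To see that it is well-founded, suppose
$(f_{i+1},a_{i+1})\in^*(f_i,a_i)$ for all $i<\omega$. The set
$S=\{\rank(f_i(x))\colon i<\omega,\ x\in D\}$ has size ${<}\theta$. Let $g_i(x)$
be the order type of $S\cap\rank(f_i(x))$. Then $g_i\in V_\theta$, and
$f_{i+1}(x)\in f_i(y)$ implies $g_{i+1}(x)<g_i(y)$. Applying $e$, the ordinals
$e(g_i)(a_i)$ are strictly decreasing, a contradiction.

Let $N$ be the transitive collapse of the quotient, and write $[f,a]$ for the
image of $(f,a)$. Put $j(x)=[\mathrm{const}_x,\emptyset]$. By \L o\'s's theorem,
$j$ is elementary.

By the remark on changing values, $j(D)$ consists exactly of the $[f,a]$ with
$f\colon D\to D$. Such functions lie in $V_\theta$, and for them
$(f,a)\mathrel{R^*}(g,b)$ iff $e(f)(a)\mathrel{R}e(g)(b)$. So
$[f,a]\mapsto e(f)(a)$ is an $\in$-isomorphism from $j(D)$ onto $e(D)$, with
$[\id,a]$ sent to $a$. Both sets are transitive, so the map is the identity.
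Finally, if $X\subseteq D$ and $a\in e(D)=j(D)$, then $a=[\id,a]$ belongs to
$j(X)$ iff $a\in e(X)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Note that $W\prec_n M$ was
used only to transfer a $\Pi_n$ statement down from $M$ to $W$, for which
$W\prec_{n-1}M$ is enough. So for $n\geq2$, taking
$\ZFC^*_n\supseteq\ZFC^*_{n-1}$, we may use $\Phi^{(n-1)}$ in $T$. The theorem
therefore remains true with $\bL^{s,n-1}_{\kappa,\omega}$ in (2) and (3), still
asking for $(n,\lambda)$-Henkin models.

\section{Finitary sort logic and weak Vop\v{e}nka's Principle}

The same diagram gives the finitary version \cite[Theorem 3.7]{BO25}. Here the
critical point is no longer prescribed, and we add the standard argument with
finite iterates (cf.\ \cite[Proposition 23.15 and Exercise 26.7]{Kan03}). It
uses Kunen's theorem that there is no nontrivial elementary embedding
$V_{\eta+2}\to V_{\eta+2}$ (cf.\ \cite[Corollary 23.14]{Kan03}).

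\begin{theorem}\label{thm:least}
For an infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\kappa$ is the least $\Pi_n$-strong cardinal.
\item[(ii)] $\kappa$ is least such that Theorem \ref{thm:main}(2) holds for
$\bL^{s,n}$-theories.
\item[(iii)] $\kappa$ is least such that Theorem \ref{thm:main}(3) holds for
$\bL^{s,n}$-theories.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to find a $\Pi_n$-strong cardinal
$\leq\kappa$, assuming (3) for $\bL^{s,n}$-theories. Fix an ordinal $\nu$ and
some $\mu\in\Cn$ above $\kappa$ and $\nu$. Omitting the infinitary axioms from
$T$, the proof of (3) $\Rightarrow$ (1) still gives $j\colon V\to N$ with
$j(\kappa)\geq\mu$ and $V_\mu\prec_n N$. Let $\delta=\crit(j)\leq\kappa$. Some
finite iterate satisfies $j^k(\delta)>\nu$. Otherwise
$\eta=\sup_k j^k(\delta)\leq\nu$ is fixed by $j$, and $j$ restricts to a
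nontrivial elementary embedding of $V_{\eta+2}$ into itself.

Take $\rho\in\Cn$ above $\mu$. Apply Lemma \ref{lem:ult} to the elementary map
$j^k\colon V_\rho\to j^k(V_\rho)$ and $D=V_\mu$, obtaining $i\colon V\to N'$ with
$\crit(i)=\delta$ and $i(\delta)>\nu$. If $K$ is a $\Pi_n$ class and
$X=K\cap V_\mu$, then $X\subseteq j(X)$, since $V_\mu$ is $\Sigma_n$-elementary
in $V$ and in $N$. Hence
\[
X\subseteq j(X)\subseteq\dots\subseteq j^k(X)=i(X)\subseteq K^{N'} .
\]
The case $K=V$ gives $V_\mu\subseteq N'$. So $\delta$ is $\nu$-$\Pi_n$-strong.
A single $\delta\leq\kappa$ occurs for unboundedly many $\nu$, and this $\delta$
is $\Pi_n$-strong.
\end{proof}

\begin{fact}[Bagaria \& Wilson \cite{BW23}]
Weak Vop\v{e}nka's Principle, ``Ord is Woodin'', and the existence of a
$\Pi_n$-strong cardinal for each $n$ are equivalent axiom schemas.
\end{fact}

Together with Theorem \ref{thm:least}, this yields:

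\begin{corollary}
Weak Vop\v{e}nka's Principle and ``Ord is Woodin'' are each equivalent to the
following schema: for every $n\geq1$, some infinite $\kappa$ satisfies Theorem
\ref{thm:main}(2) for $\bL^{s,n}$-theories. The same is true with (3) in place
of (2).
\end{corollary}

We close with some related work. Holy, L\"ucke, and M\"uller \cite{HLM24}
characterize ``Ord is Woodin'' by outward compactness, and Osinski and Wilson
\cite{OW26} characterize $\Pi_n$-strong cardinals by \emph{downward}
L\"owenheim-Skolem properties of class-sized logics. These results concern
different model-theoretic principles. Duncan, Karagila, and Osinski
\cite[Section 5]{DKO26} study the second-order analogue of (2) without the axiom
of choice, using a chain and a new constant as in \cite{BO25}. Our argument needs
choice in Lemma \ref{lem:ult}, so it does not settle their questions. Finally,
$\Cn$-extendible cardinals are characterized by upward L\"owenheim-Skolem-Tarski
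numbers of sort logic in \cite{GO24,BO25}, and clause (3) can be viewed as the
counterpart of that result for Henkin models and $\Pi_n$-strong cardinals.

\end{document}
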